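\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\xbj}{x_{\rm bj}}
\newcommand{\he}{\hat\eta}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\Gc}{\Gamma_{\rm c}}
\newcommand{\bD}{\bar\Delta}
\newcommand{\pPM}{p_{\rm PM}}

\title{Rapidity and Transverse Momentum of the DIS Jet\\
near Their Parton-Model Values\\ --- An Analytic NNLL Prediction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive a factorization formula for the 1-jet inclusive cross section in deep
inelastic scattering, differential in the rapidity and transverse energy of the
jet relative to their parton-model values. Collins and Zu calculated this
distribution with a parton shower and the gluon-induced NLO correction. Our
formula includes all partonic channels and has no non-global logarithms. It
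resums the joint distribution at next-to-next-to-leading logarithmic (NNLL)
accuracy, with full dependence on color and jet radius. It involves an
anisotropic jet function, whose two-loop anomalous dimension we obtain in closed
form for arbitrary anisotropy. We also identify a ratio of observables that is
independent of the parton densities. The rapidity distribution peaks on the
proton side, at a displacement that falls asymptotically as
$(\Lambda/Q)^{0.67}$ for three flavors.
\end{abstract}

%==========================================================
\section{Introduction}
\label{sec:intro}

In the parton model (PM), the scattered electron in deep inelastic scattering
(DIS) fixes the momentum of the jet. QCD radiation spreads the jet around this
prediction. A fixed-order calculation cannot describe the spread, since every
order is singular at the PM point, where most of the events lie. One needs either
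a parton shower or an analytic resummation.

Collins and Zu \cite{CZ} proposed to study this effect with the laboratory-frame
distribution of
\begin{equation}
 x_t=E_t^{\rm jet}/E_t^{\rm PM},\qquad \he=\eta^{\rm jet}-\eta^{\rm PM}.
\end{equation}
They computed it in RAPGAP, adding the gluon-induced next-to-leading order (NLO)
term by the subtraction method of \cite{JC}. At small $\xbj$ they found a broad
distribution whose peak is displaced toward the proton. The quark-induced term,
with its soft divergence, was left open.

The general tools have since improved greatly. Laboratory-frame jet cross sections
are known at order $\alpha_s^3$ \cite{N3LO}. Showers for DIS have been matched to
complete NLO and NNLO calculations \cite{match}, and have reached
next-to-leading logarithmic (NLL) accuracy \cite{PanScales}. The lepton--jet
transverse momentum imbalance has been resummed at NLL accuracy \cite{LRVY}. That
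observable, like its fiducial variant \cite{LZ}, has non-global logarithms
\cite{DS}, which obstruct higher accuracy. N$^3$LL results exist for the azimuth
of a winner-take-all axis \cite{WTA} and for 1-jettiness \cite{tau1}, but these
do not determine $x_t$ or $\he$. We know of no calculation of their joint
distribution beyond the accuracy of a shower.

In this paper we calculate that distribution at NNLL accuracy. The main result is
Eq.~(\ref{eq:main}), together with the two-loop anomalous dimension in
Eqs.~(\ref{eq:gamma}) and (\ref{eq:I}). The quark- and gluon-induced terms are
both included. We then use the result to locate the peak and to isolate the
dependence on $\xbj$.

Several earlier ideas enter. Banfi, Dasgupta and Delenda \cite{BDD} observed, for
the dijet azimuth, that $E_t$-weighted recombination can remove non-global
logarithms. The same happens here for both variables at once. Transverse thrust
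\cite{BGT} has a similar combination of leading regions, and its jet function is
a limit of ours. Its two-loop anomalous dimension was obtained numerically in
\cite{BGT,BRT2}, which gives us a check. Integral representations for general
two-loop soft anomalous dimensions are given in \cite{BRT1}. We split correlated
emission into an inclusive part and a remainder, as in \cite{BEM}. Our treatment
of the kinematic edge follows Procura, Waalewijn and Zeune \cite{PWZ}, and that
of the peak extends an argument of Parisi and Petronzio \cite{PP}.

The paper is arranged as follows. Sec.~\ref{sec:fact} derives the factorization
formula and calculates its ingredients. Sec.~\ref{sec:Xsec} gives the resummed
distribution and examines it near the kinematic edge, at small $\xbj$ and at
large $\xbj$. Sec.~\ref{sec:concl} describes applications and what remains to be
done.

%==========================================================
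\section{Factorization and NNLL coefficients}
\label{sec:fact}

\subsection{Exact kinematics}

We neglect masses and take the proton momentum $P$ along $+z$. The PM jet has
momentum $\pPM=q+\xbj P$ and transverse energy
$E_0\equiv E_t^{\rm PM}=Q\sqrt{1-y}$. For a final-state hadron, let
$\kappa_i=k_{ti}/E_0$, and measure its pseudorapidity $\eta_i$ and azimuth
$\phi_i$ from those of $\pPM$. Conservation of $E-p_z$ and of transverse momentum
gives
\begin{equation}
 \sum_i\kappa_i e^{-\eta_i}=1,\qquad \sum_i\kappa_i\cos\phi_i=1 .
 \label{eq:cons}
\end{equation}
As in \cite{CZ}, jets are recombined in the $E_t$ scheme, so that
$x_t=\sum_{i\in J}\kappa_i$ and $x_t\he=\sum_{i\in J}\kappa_i\eta_i$. Define
\begin{equation}
 v=x_t-1,\qquad u=1-x_te^{-\he}.
\end{equation}
Put $\delta_i=\eta_i-\he$, so that $\sum_{i\in J}\kappa_i\delta_i=0$. Then
Eq.~(\ref{eq:cons}) gives, without approximation,
\begin{align}
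 v&=\sum_{i\in J}\kappa_i(1-\cos\phi_i)-\sum_{i\notin J}\kappa_i\cos\phi_i,
 \label{eq:v}\\
 u&=e^{-\he}\sum_{i\in J}\kappa_i\bigl(e^{-\delta_i}-1+\delta_i\bigr)
    +\sum_{i\notin J}\kappa_ie^{-\eta_i}.
 \label{eq:u}
\end{align}

Every term of Eq.~(\ref{eq:u}) is non-negative. Hence every jet in every event
satisfies
\begin{equation}
 \he\ge\ln x_t ,
 \label{eq:edge}
\end{equation}
and the PM point lies on the edge of the allowed region. The same equation gives
$1-u\le\sum_{i\in J}\kappa_ie^{-\eta_i}$. For disjoint jets it follows that
$\sum_{\rm jets}(1-u)\le1$, so at most one jet per event has $u<1/2$.

We may therefore work with the transform
\begin{equation}
 \Sigma(s,t)=\frac1{\sigma_0}\int_{u<1/2}du\,dv\;e^{-su-tv}\,
 \frac{d\sigma}{du\,dv},\qquad
 \sigma_0=\frac{2\pi\alpha_{\rm em}^2}{Q^4}\bigl[1+(1-y)^2\bigr],
 \label{eq:Sigma}
\end{equation}
where $t=ia$ with $a$ real, and ${\rm Re}\,s\ge0$. All cross sections are also
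differential in $\xbj$ and $Q^2$. The distribution of \cite{CZ} is
$d\sigma/d\he\,dx_t=(1-u)\,d\sigma/du\,dv$. Near the PM point $\he\simeq u+v$, so
$s=t$ gives the $\he$ distribution and $s=0$ gives the $x_t$ distribution.

\subsection{Leading regions}

We use the anti-$k_t$ algorithm \cite{antikt} with a radius $R$ of order one, and
we take $E_0\sim Q$. For a particle of momentum $k$, set
\begin{equation}
 \ell=\kappa e^{-\eta}=\frac{k\cdot P}{\pPM\cdot P},\qquad
 \omega=e^{\eta+i\phi}=1+\theta e^{i\varphi}.
\end{equation}
In the Breit frame this particle has transverse momentum $k_\perp=E_0\ell\theta$,
azimuth $\varphi$ and rapidity $\ln(E_0\theta/Q)$. The PM jet is at $\theta=0$ and
the proton is at $\theta=\infty$.

Consider first $|a|\sim1/\lambda\gg1$ and $|s|\lesssim|a|$. Final states with large
$V=su+tv$ are removed from Eq.~(\ref{eq:Sigma}) by damping or by oscillation. An
extra hard parton at wide angle gives $|V|\sim1/\lambda$, except in a
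power-suppressed fraction of its phase space. This leaves the hard vertex and
three sectors, whose scalings follow from $V\sim1$. In all three $\he=O(\lambda)$,
and we can drop it on the right of Eq.~(\ref{eq:u}).

\begin{enumerate}
\item Particles collinear to the proton have $k_\perp\sim\lambda Q$ and
$\ell\sim\lambda^2$. They are outside the jet and contribute
\begin{equation}
 V=-t\,k_\perp\cos\varphi/E_0 .
\end{equation}

\item Particles collinear to the jet have $\ell\sim1$ and $\theta\sim\sqrt\lambda$.
They are inside the jet and contribute
\begin{equation}
 V=\frac{k_\perp^2}{2E_0^2\,\ell}\,A(\varphi),\qquad
 A(\varphi)=s\cos^2\varphi+t\sin^2\varphi .
 \label{eq:Vcoll}
\end{equation}

\item Soft particles have all components of order $\lambda Q$. The algorithm
assigns them to the jet when $|\ln\omega|<R$. They contribute
$V=k_\perp g(\omega)/E_0$, where
\begin{equation}
 \theta\,g(\omega)=
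 \begin{cases}
  s\,(1-|\omega|+|\omega|\ln|\omega|)+t\,(|\omega|-{\rm Re}\,\omega),&|\ln\omega|<R,\\
  s-t\,{\rm Re}\,\omega,&|\ln\omega|>R .
 \end{cases}
 \label{eq:g}
\end{equation}
\end{enumerate}
The soft weight tends to the first weight as $\theta\to\infty$, and to the second
as $\theta\to0$.

Ward identities now convert the soft and longitudinal gluon attachments into
Wilson lines. This step, and the absence of a Glauber obstruction with a single
incoming hadron, are as in the factorization of DIS event shapes \cite{KLS} and of
transverse-momentum-dependent (TMD) cross sections \cite{Collins}. We take them
over from those works, and our derivation has the same level of rigor.

Momentum conservation does not couple the sectors. The jet absorbs a transverse
recoil of order $\lambda Q$, which is small compared with its internal transverse
momenta $\sqrt\lambda\,Q$. The jet mass and the soft momenta shift the incoming
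momentum fraction only by $O(\lambda)$. Since $e^{-V}$ is a product over
particles, we obtain, up to positive powers of $\lambda$,
\begin{equation}
 \Sigma(s,t)=H(Q,\mu)\,J(s,t,\mu)\,S(s,t,R,\mu)
 \sum_{q,\bar q} e_q^2\,F_q(\xbj,b;\mu,\zeta),
 \qquad b=\frac{|a|}{E_0},\quad \zeta=\frac{Q^4}{E_0^2}.
 \label{eq:fact}
\end{equation}

Here $H$ is the squared spacelike quark form factor with its infrared poles
subtracted. The factor $J$ is the quark jet function with final states weighted by
Eq.~(\ref{eq:Vcoll}). The factor $S$ is the vacuum matrix element of Wilson lines
along $P$ and $\pPM$, weighted by Eq.~(\ref{eq:g}). Its rapidity divergence at
$\theta\to\infty$ is that of the TMD soft factor. We have divided it by the square
root of that factor, split at $\theta=1$, and assigned the root to the proton
sector. That sector is then the standard TMD quark density $F_q$ \cite{Collins},
with the stated value of $\zeta$.

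The function $g$ has the same order of magnitude on both sides of the jet
boundary. So $S$ depends on the single scale $\lambda Q$, and there are no
non-global logarithms. With four-vector recombination, soft particles inside the
jet would drop out of $v$, and this would fail.

\subsection{One-loop factors}

We write $a_s=\alpha_s/4\pi$ and $b_0=2e^{-\gamma_E}$, and let
$\langle\cdots\rangle$ denote an average over $\varphi$. The collinear weight
factors as
\begin{equation}
 A=\bar A\,(1+\rho e^{2i\varphi})(1+\rho e^{-2i\varphi}),\qquad
 \bar A=\frac{(\sqrt s+\sqrt t)^2}{4},\qquad
 \rho=\frac{\sqrt s-\sqrt t}{\sqrt s+\sqrt t}.
\end{equation}
We call $p=\rho^2$ the anisotropy. It obeys $|p|\le1$, with $p=0$ for the $\he$
distribution and $p=1$ for the $x_t$ distribution. Expanding the logarithm in
$\rho$ gives
\begin{equation}
 \langle\ln (A/\bar A)\rangle=0,\qquad
 \langle\ln^2(A/\bar A)\rangle=2\Li_2(p).
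 \label{eq:avg}
\end{equation}
The natural scales are
\begin{equation}
 \mu_b=b_0E_0/|a|,\qquad \mu_S=b_0E_0/\bar A,\qquad \mu_J^2=E_0\,\mu_S .
\end{equation}
We use the $\overline{\rm MS}$ scheme. In $4-2\epsilon$ dimensions we define the
$\varphi$ in Eq.~(\ref{eq:Vcoll}) by projecting $\mathbf k_\perp$ onto the physical
transverse plane. It is then uniformly distributed for every $\epsilon$.

The hard factor \cite{BNP} and the TMD density \cite{ESV} are known. With
$L_Q=\ln(Q^2/\mu^2)$, and with $\alpha_s$ and the ordinary densities $f_j$ in the
second line taken at $\mu_b$,
\begin{align}
 H&=1+a_sC_F\bigl[-2L_Q^2+6L_Q-16+\tfrac{\pi^2}{3}\bigr],\\
 F_q(\xbj,b;\mu_b,\mu_b^2)&=f_q
 +a_sC_F\bigl[2(1-z)-\tfrac{\pi^2}{6}\delta(1-z)\bigr]\otimes f_q
 +4a_sT_F\,z(1-z)\otimes f_g .
 \label{eq:F}
\end{align}

For two collinear partons of total mass $M$, Eq.~(\ref{eq:Vcoll}) sums to
$M^2A(\varphi)/2E_0^2$. The one-loop $J$ is therefore the azimuthal average of the
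Laplace-transformed inclusive jet function \cite{BNP}, which is
$1+a_sC_F(2L^2-3L+7-2\pi^2/3)$, at $L=L_J-\ln(A/\bar A)$. Here
$L_J=\ln(\mu_J^2/\mu^2)$. Eq.~(\ref{eq:avg}) then gives
\begin{equation}
 J=1+a_sC_F\bigl[2L_J^2-3L_J+7-\tfrac{2\pi^2}{3}+4\Li_2(p)\bigr].
 \label{eq:J}
\end{equation}

A soft gluon is emitted with density
$8a_sC_F\,(dk_\perp/k_\perp)(d\theta/\theta)(d\varphi/2\pi)$. We compare $g$ with
\begin{equation}
 g_0=\tfrac12\theta A(\varphi)\quad(\theta<1),\qquad
 g_0=-t\cos\varphi\quad(\theta>1).
\end{equation}
With weight $g_0$, the region $\theta>1$ cancels against the root of the TMD soft
factor. The region $\theta<1$ gives
\begin{equation}
 8a_sC_F\,\frac{e^{\epsilon\gamma_E}\,\Gamma(-2\epsilon)}{2\epsilon\,\Gamma(1-\epsilon)}
 \Bigl\langle\Bigl(\frac{\mu A}{2E_0}\Bigr)^{2\epsilon}\Bigr\rangle .
 \label{eq:hemi}
\end{equation}
The difference between $g$ and $g_0$ is finite in four dimensions, and its
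$k_\perp$ integral is $-(\ln g-\ln g_0)$. After removing the poles, and with
$L_S=\ln(\mu_S/\mu)$,
\begin{align}
 S&=1+a_sC_F\bigl[-4L_S^2-\tfrac{\pi^2}{2}-8\Li_2(p)-8c_S\bigr],\label{eq:S}\\
 c_S&=\int_0^\infty\frac{d\theta}{\theta}\,\langle\ln g-\ln g_0\rangle .
\end{align}
The logarithms take principal values. The integral converges, because $g$
approaches $g_0$ at both ends and the zeros of $g$ give only integrable
singularities. At NNLL accuracy, $c_S$ carries all the dependence on $R$.

\subsection{The two-loop anomalous dimension}

The evolution of $H$ and $F_q$ is standard \cite{BNP,ESV}:
\begin{equation}
 \frac{d\ln H}{d\ln\mu}=2\Gc L_Q+2\gamma_V,\qquad
 \frac{d\ln F_q}{d\ln\mu}=\Gc\ln\frac{\mu^2}{\zeta}-\gamma_V,\qquad
 \frac{d\ln F_q}{d\ln\zeta}=-\mathcal D(b,\mu).
 \label{eq:RG1}
\end{equation}
Here $\Gc=4C_Fa_s+\cdots$ is the cusp anomalous dimension, given to three loops in
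\cite{BNP}, and to two loops
\begin{align}
 \gamma_V&=-6C_Fa_s+a_s^2C_F\Bigl[C_F(-3+4\pi^2-48\zeta_3)
 +C_A\bigl(52\zeta_3-\tfrac{961}{27}-\tfrac{11\pi^2}{3}\bigr)
 +T_Fn_f\bigl(\tfrac{260}{27}+\tfrac{4\pi^2}{3}\bigr)\Bigr],\nonumber\\
 \mathcal D(b,\mu_b)&=a_s^2C_F\Bigl[C_A\bigl(\tfrac{404}{27}-14\zeta_3\bigr)
 -\tfrac{112}{27}T_Fn_f\Bigr].
\end{align}
The product (\ref{eq:fact}) is independent of $\mu$, the factor $J$ depends only on
$L_J$ and $p$, and $L_J$ and $L_S$ can be varied independently. It follows that
\begin{equation}
 \frac{d\ln J}{d\ln\mu}=-2\Gc L_J-\gamma_V-\gamma_S(p),\qquad
 \frac{d\ln S}{d\ln\mu}=2\Gc L_S+\gamma_S(p),
 \label{eq:RG2}
\end{equation}
with $\gamma_S$ independent of $R$. Eqs.~(\ref{eq:J}) and (\ref{eq:S}) satisfy these
equations with $\gamma_S=O(a_s^2)$. At $p=0$, $J$ is the inclusive jet function, and
$\gamma_S$ has its known value for thrust \cite{BRT1},
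\begin{equation}
 \gamma_S(0)=a_s^2C_F\Bigl[C_A\bigl(-\tfrac{808}{27}+\tfrac{11\pi^2}{9}+28\zeta_3\bigr)
 +T_Fn_f\bigl(\tfrac{224}{27}-\tfrac{4\pi^2}{9}\bigr)\Bigr].
\end{equation}
It remains to find the dependence on $p$.

\paragraph{Reduction to double real emission.}
The weight is a product over particles, so $\ln S$ is a sum of webs \cite{NAE}. The
two-loop anomalous dimension depends only on the limit $\theta\to0$ of the weight
\cite{BRT1}. We may thus use Eq.~(\ref{eq:Vcoll}), for webs whose total momentum $K$
has a rapidity corresponding to $\theta_K<1$.

Define $V_{\rm inc}$ by replacing each $A(\varphi_i)$ by $A(\varphi_K)$. By rotational
invariance, $\ln S$ computed with $V_{\rm inc}$ is the average over $\varphi$ of the
isotropic result at $s=t=A(\varphi)$. The isotropic anomalous dimension is linear in
$\ln A$, so the average gives Eq.~(\ref{eq:RG2}) with $\gamma_S(0)$. The weights $V$
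and $V_{\rm inc}$ differ only when there are at least two real partons.

\paragraph{Phase space.}
Let the two partons carry fractions $z_1=z$ and $z_2=\bar z=1-z$ of $\ell_K$. Put
$\mathbf m_i=\mathbf k_{\perp i}/\sqrt{z_i}$, $N=\mathbf m_1^2+\mathbf m_2^2$ and
$w=1-\bar w=\mathbf m_1^2/N$. Introduce $\alpha$, $\beta$ and $\Delta\in[0,1]$ by
\begin{equation}
 2z-1=\cos\alpha,\qquad
 \frac1N\bigl(\mathbf m_1^2-\mathbf m_2^2,\;2\,\mathbf m_1\!\cdot\mathbf m_2,\;
 2\,\mathbf m_1\!\times\mathbf m_2\bigr)=(\bD\cos\beta,\;\bD\sin\beta,\;\pm\Delta),
\end{equation}
where $\bD=\sqrt{1-\Delta^2}$. This unit vector has height $2w-1$ along its first axis,
and its azimuth about that axis is the angle between the $\mathbf m_i$. It is
therefore uniformly distributed on the sphere:
\begin{equation}
 d^2m_1\,d^2m_2=\pi^2N\,dN\,d\Delta\,\frac{d\beta}{2\pi}\frac{d\psi}{2\pi},
\end{equation}
where $\psi$ is the overall azimuth. We also need
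\begin{equation}
 \chi\equiv\frac{K^2}{N}=\frac{1-\bD\cos(\beta-\alpha)}{2},\qquad
 \chi_0\equiv z\bar w+\bar zw=\frac{1-\bD\cos\alpha\cos\beta}{2}.
\end{equation}

In these variables the correlated double-soft matrix element \cite{CG}, including
the symmetry factor for gluons, is $128\pi^2\alpha_s^2C_F\mathcal M/N^2$, with
\begin{equation}
 \mathcal M=T_Fn_f\Bigl[\frac1\chi-\frac{(z-w)^2}{\chi^2}\Bigr]
 +C_A\Bigl[\frac{(z-w)^2}{2\chi^2}-\frac1\chi
 +\frac{(2-\chi_0)(\chi_0-\chi)}{4z\bar zw\bar w\,\chi}\Bigr].
 \label{eq:M}
\end{equation}
The emission density is then
\begin{equation}
 8a_s^2C_F\,\mathcal M\,\frac{dN}{N}\frac{d\theta_K}{\theta_K}\,dz\,d\Delta\,
 \frac{d\beta}{2\pi}\frac{d\psi}{2\pi}.
\end{equation}

Regard the $\mathbf m_i$ as complex numbers $m_i$. Then $|m_1^2+m_2^2|=N\bD$, and for
a suitable origin of $\psi$,
\begin{equation}
 \sum_i\mathbf m_i^2A(\varphi_i)=N\bar A\,\bigl(1+\rho^2+2\rho\bD\cos2\psi\bigr).
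\end{equation}
Both $V$ and $V_{\rm inc}$ are proportional to $\sqrt N$ at fixed $\theta_K$. So the
$N$ integral of $e^{-V}-e^{-V_{\rm inc}}$ is $-2\ln(V/V_{\rm inc})$, and its average
over $\psi$ is $-2\ln X$, where
\begin{equation}
 X=\tfrac12\Bigl[1+p+\sqrt{(1-p)^2+4p\Delta^2}\,\Bigr].
\end{equation}
The weight has become a function of the single variable $\Delta$.

The integrals over $z$, $\beta$ and $\Delta$ converge, as the result below shows. The
only pole comes from
$\int_0^1(d\theta_K/\theta_K)(\mu\theta_K/\mu_S)^{4\epsilon}=(\mu/\mu_S)^{4\epsilon}/4\epsilon$.
Its residue fixes the coefficient of $\ln\mu$, and we find
\begin{equation}
 \gamma_S(p)=\gamma_S(0)-16a_s^2C_F\,I(p),
 \label{eq:gamma}
\end{equation}
where
\begin{equation}
 I(p)=\int_0^1d\Delta\;W(\Delta)\ln X,\qquad
 W(\Delta)=\int_0^1dz\int_0^{2\pi}\frac{d\beta}{2\pi}\,\mathcal M .
\end{equation}

\paragraph{Angular integrals.}
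With $h=\bD/(1+\Delta)$, we use the Fourier series
\begin{equation}
 \frac1{1-\bD\cos\vartheta}=\frac1\Delta\Bigl(1+2\sum_{n\ge1}h^n\cos n\vartheta\Bigr),
 \qquad
 \frac{\bD\sin\beta}{1\mp\bD\cos\beta}=\pm2\sum_{n\ge1}(\pm h)^n\sin n\beta .
\end{equation}
The first shows that $1/\chi$ integrates to $2/\Delta$. Next, with
$\vartheta=\beta-\alpha$, we have
$z-w=\chi\cos\alpha+\frac12\bD\sin\vartheta\sin\alpha$. An integration by parts shows
that the $\vartheta$ average of $\bD^2\sin^2\vartheta/\chi^2$ is $4(1/\Delta-1)$. The
$z$ averages of $\cos^2\alpha$ and $\sin^2\alpha$ are $1/3$ and $2/3$. Hence
$(z-w)^2/\chi^2$ integrates to $2/(3\Delta)-1/3$.

The last term of Eq.~(\ref{eq:M}), without its factor $C_A$, gives
\begin{align}
 &\int_0^\pi d\alpha\int\frac{d\beta}{2\pi}\,
 \frac{\bD\sin\beta\,(3+\bD\cos\alpha\cos\beta)}
      {(1-\bD^2\cos^2\beta)\,[1-\bD\cos(\beta-\alpha)]}\nonumber\\
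 &\qquad=\frac2\Delta\int_0^\pi d\alpha\Bigl[3\sum_{n\ \rm odd}h^{2n}\sin n\alpha
   +\cos\alpha\sum_{n\ \rm even}h^{2n}\sin n\alpha\Bigr]\nonumber\\
 &\qquad=\frac2\Delta\Bigl[(6+h^2+h^{-2})\operatorname{artanh}h^2-1\Bigr].
\end{align}
Now $\operatorname{artanh}h^2=-\frac12\ln\Delta$ and
$6+h^2+h^{-2}=4+4/(1-\Delta^2)$. With $\beta_0=\frac{11}3C_A-\frac43T_Fn_f$, the sum of
all the terms is
\begin{equation}
 W(\Delta)=-C_A\Bigl[\frac{8\ln\Delta}{\Delta}+\frac{4\Delta\ln\Delta}{1-\Delta^2}\Bigr]
 -\frac{\beta_0}{\Delta}-\frac{C_A-2T_Fn_f}{6}.
\end{equation}

\paragraph{The last integral.}
Take $0<p<1$ and put $X=1+p\xi$, with $0\le\xi\le1$. Then
\begin{equation}
 \Delta^2=\xi(1-p+p\xi),\qquad 1-\Delta^2=(1-\xi)(1+p\xi),\qquad
 \frac{\partial\ln X}{\partial p}\Big|_\Delta d\Delta^2=\xi\,d\xi .
\end{equation}
The four terms of $W$ give, with all integrals from 0 to 1,
\begin{align}
 \frac{d}{dp}\int\frac{d\Delta}{\Delta}\ln X
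  &=\frac12\int\frac{d\xi}{1-p+p\xi}=-\frac{\ln(1-p)}{2p},\label{eq:I2}\\
 \frac{d}{dp}\int d\Delta\,\ln X
  &=\frac12\int d\xi\sqrt{\frac{\xi}{1-p+p\xi}}=\sum_{n\ge1}\frac{p^{n-1}}{4n^2-1},\\
 -\frac{d}{dp}\int d\Delta\,\frac{8\ln\Delta}{\Delta}\ln X
  &=-2\int\frac{d\xi\,\ln\Delta^2}{1-p+p\xi}=\frac2p\bigl[\Li_2(p)+\ln^2(1-p)\bigr],\\
 -\frac{d}{dp}\int d\Delta\,\frac{4\Delta\ln\Delta}{1-\Delta^2}\ln X
  &=\int\frac{d\xi\,\ln\Delta^2}{1+p}\Bigl[\frac1{1+p\xi}-\frac1{1-\xi}\Bigr]\nonumber\\
  &=\frac{\pi^2/6+2\Li_2(p)}{1+p}-\frac{\Li_2(p)}{p}.
\end{align}
In the last step we used $\int d\xi\,\ln\Delta^2/(1+p\xi)=-\Li_2(p)/p$, which follows
from Eq.~(\ref{eq:I2}) on integrating by parts. Since $I(0)=0$, the result is
\begin{align}
 I(p)={}&C_A\Bigl[\Li_3(p)+4S_{1,2}(p)+2H_{-1,2}(p)+\frac{\pi^2}{6}\ln(1+p)\Bigr]
 -\frac{\beta_0}{2}\Li_2(p)\nonumber\\
 &-\frac{C_A-2T_Fn_f}{6}\Bigl[\frac{1+p}{\sqrt p}\operatorname{artanh}\sqrt p
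 +\ln(1-p)-1\Bigr].
 \label{eq:I}
\end{align}
Here $S_{1,2}(p)=\frac12\int_0^pdx\,\ln^2(1-x)/x$ and
$H_{-1,2}(p)=\int_0^pdx\,\Li_2(x)/(1+x)$ are the usual polylogarithms. Both sides are
analytic for $|p|<1$ and continuous on the unit circle, where the singularities of
individual terms at $p=\pm1$ cancel. So Eq.~(\ref{eq:I}) holds for all the values of
$s$ and $t$ that we need.

\paragraph{A check.}
At $p=1$ the weight is that of transverse thrust, and
\begin{equation}
 I(1)=C_A\bigl(\tfrac{15}4\zeta_3+\tfrac{\pi^2}2\ln2\bigr)-\tfrac{\pi^2}{12}\beta_0
 -\tfrac16(C_A-2T_Fn_f)(2\ln2-1).
\end{equation}
Refs.~\cite{BRT1,BRT2} treat $\varphi$ as a polar angle in $2-2\epsilon$ dimensions,
which inserts $1-\epsilon\ln(4\sin^2\varphi)$ into the average in
Eq.~(\ref{eq:hemi}). This adds $\frac{4\pi^2}{3}C_Fa_s$ to $S$, and hence
$-\frac{8\pi^2}3\beta_0C_Fa_s^2$ to $\gamma_S$. In their scheme our coefficients of
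$a_s^2C_FC_A$ and $a_s^2C_FT_Fn_f$ become
\begin{align}
 -\tfrac{880}{27}-\tfrac{11\pi^2}{3}-32\zeta_3-8\pi^2\ln2+\tfrac{16}{3}\ln2&\simeq-158.279,\\
 \tfrac{368}{27}+\tfrac{4\pi^2}{3}-\tfrac{32}{3}\ln2&\simeq19.3955 .
\end{align}
The numerical values found in \cite{BRT2} are $-158.278(6)$ and $19.3955(5)$.

%==========================================================
\section{Rapidity and Transverse Momentum Distribution at NNLL Accuracy}
\label{sec:Xsec}

\subsection{Resummed formula and conditions of validity}

We evaluate each factor of Eq.~(\ref{eq:fact}) at its own scale and evolve it to
$\mu=Q$ with Eqs.~(\ref{eq:RG1}) and (\ref{eq:RG2}). This gives
\begin{equation}
 \boxed{\;\Sigma(s,t)=H(Q,Q)\,J(s,t,\mu_J)\,S(s,t,R,\mu_S)\;e^{-\mathcal E}
 \sum_{q,\bar q}e_q^2\,F_q(\xbj,b;\mu_b,\mu_b^2)\;}
 \label{eq:main}
\end{equation}
with
\begin{align}
 \mathcal E={}&\mathcal D(b,\mu_b)\ln\frac{\zeta}{\mu_b^2}
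 +\int_{\mu_b}^Q\frac{d\mu}{\mu}\Bigl[\Gc\ln\frac{\zeta}{\mu^2}+\gamma_V\Bigr]
 +\int_{\mu_J}^Q\frac{d\mu}{\mu}\Bigl[2\Gc\ln\frac{\mu_J^2}{\mu^2}+\gamma_V\Bigr]\nonumber\\
 &+\int_{\mu_S}^Q\frac{d\mu}{\mu}\,2\Gc\ln\frac{\mu}{\mu_S}
 -\int_{\mu_S}^{\mu_J}\frac{d\mu}{\mu}\,\gamma_S(p).
\end{align}
The coupling is continued analytically to the complex scales $\mu_S$ and $\mu_J$.
With three-loop running of $\alpha_s$ and NLO parton densities, the ingredients of
Sec.~\ref{sec:fact} fix all terms $\alpha_s^n\ln^m\lambda$ with $m\ge n-1$ in
$\ln\Sigma$. This is NNLL accuracy.

The result applies under the following conditions:
\begin{itemize}
\item The beams are unpolarized, the quarks are massless, and one photon is exchanged.
\item The scales obey $\Lambda\ll\lambda Q\ll Q$. Away from the PM point the
 fixed-order cross section applies, and the two are combined by the usual additive
 matching.
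\item We take $R$, $1-y$ and $1-\xbj$ to be of order one. Logarithms of $\xbj$ are
 resummed only to the extent that DGLAP evolution does so.
\item Jets are found with the anti-$k_t$ algorithm, in place of the PXCONE algorithm
 used in \cite{CZ}. The two assign a single soft particle to the jet in the same
 circle of radius $R$.
\end{itemize}

\subsection{Cross section near the edge}
\label{sec:edge}

Very close to the edge (\ref{eq:edge}) we also need $|s|\gg|a|$. Then $c_S$ contains
$\frac12\ln^2|s/a|$. These logarithms can be resummed by the method of \cite{PWZ}.
The point is that the weight outside the jet is exactly linear in momentum:
\begin{equation}
 V_{\rm lin}=(s-t)\,\ell-t\,k_\perp\cos\varphi/E_0 .
\end{equation}
Let $S_{\rm lin}$ be the soft factor with this weight in all directions, and put
$\hat S=S/S_{\rm lin}$. Webs outside the jet cancel in $\ln\hat S$, so $\hat S$ has the
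single scale $E_0/|s|$.

The proton sector with weight $V_{\rm lin}$ is the fully unintegrated quark density
\cite{FU,PWZ}. We denote by $\mathcal B_q$ its Fourier transform in
$\mathbf k_\perp$ and Laplace transform in the transverse virtuality
$Q^2\sum_i\ell_i$, with Laplace variable $(s-t)/Q^2$. Then
\begin{equation}
 \Sigma=H\,J\,\hat S\sum_{q,\bar q}e_q^2\,\mathcal B_q,\qquad
 \mathcal B_q=F_q\,S_{\rm lin}\quad\text{when }|s|\ll a^2 .
 \label{eq:edgefact}
\end{equation}
For $|s|\gtrsim a^2$ the recoil of the jet is comparable to its opening angle. This
does not alter $J$, because Eq.~(\ref{eq:u}) measures rapidities from the jet's own
axis, and the recoil term in $tv$ is only of order $|a/s|$.

The one-loop coefficients of $\mathcal B_q$ are given in Eq.~(3.4) of \cite{PWZ}. It
evolves like the isotropic $J$, with $\mu_J^2$ replaced by
$\mu_B^2=e^{-\gamma_E}Q^2/(s-t)$. Subtracting the evolution of $F_q$, and setting
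$\mu'=e^{-\gamma_E}E_0/(s-t)$, we get
\begin{equation}
 \frac{d\ln S_{\rm lin}}{d\ln\mu}=-2\Gc\ln\frac{\mu'}{\mu}-\gamma_S(0),\qquad
 S_{\rm lin}(\mu_b)=\Bigl[1-\frac{\pi^2}{6}C_Fa_s(\mu_b)\Bigr]
 \Bigl(\frac{\mu_b}{\mu'}\Bigr)^{2\mathcal D(b,\mu_b)} .
\end{equation}
The power follows from boost invariance, since rescaling $s-t$ is equivalent to
moving the rapidity split.

To find the constant, repeat the calculation of Eq.~(\ref{eq:S}) with the split at
$\theta=\mu_b/\mu'$. The jet side gives $+\pi^2/2$, because the weight $(s-t)\ell$
integrates to zero over all rapidities. The remainder is
\begin{equation}
 -8\int_0^\infty\frac{dx}{x}\,\bigl[\operatorname{arsinh}x-\Theta(2x-1)\ln2x\bigr]
 =-\frac{2\pi^2}{3},
\end{equation}
and the sum is $-\pi^2/6$.

Thus $\hat S$ is evaluated at $\mu_S$, and $F_q$ and $S_{\rm lin}$ at $\mu_b$. When
$|s|\gtrsim a^2$, $\mathcal B_q$ is evaluated directly at $\mu_B$. No further anomalous
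dimension is needed for NNLL accuracy. The virtuality of the incoming quark, a
central concern of \cite{CZ}, enters at leading power only in this last region.

\subsection{Cross section at small $\xbj$}

In Eq.~(\ref{eq:fact}), the parton densities appear only through $F_q$, which is real
and independent of $s$. They therefore smear the distribution symmetrically in $v$ at
fixed $u$, that is, parallel to the edge. For example, the scale dependence of
$f_q(\xbj,\mu_b)$ produces the gluon-induced singular term
\begin{equation}
 \frac1{\sigma_0}\frac{d\sigma}{du\,dv}\supset
 \frac{\alpha_s}{2\pi}\sum_{q,\bar q}e_q^2\,(P_{qg}\otimes f_g)(\xbj)\,
 \frac{\delta(u)}{|v|}\qquad(v\ne0).
\end{equation}
Eq.~(\ref{eq:main}) sums such terms to all orders. A large gluon density makes
$f_q(\xbj,\mu_b)$ fall quickly with increasing $|a|$, and so broadens the
distribution. This agrees qualitatively with the finding of \cite{CZ}.

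There is also a sharp prediction. The Fourier transforms of the $\he$ and $x_t$
distributions satisfy
\begin{equation}
 \frac{\Sigma(t,t)}{\Sigma(0,t)}
 =\frac{J(t,t,\mu)\,S(t,t,R,\mu)}{J(0,t,\mu)\,S(0,t,R,\mu)} .
 \label{eq:ratio}
\end{equation}
At leading power, this ratio depends only on $a$, $E_0$ and $R$. It is independent of
$\xbj$, of the target, and of the gluon density, to all orders in $\alpha_s$. The same
is true of the phase of each transform separately.

\subsection{Cross section at large $\xbj$}

When the gluon density is not enhanced, the logarithmic derivative of $f_q$ is of order
$\alpha_s$. The shape can then be found explicitly. We count
$\alpha_s\ln(1/\lambda)$ as of order one.

Let $\Sigma_0(\lambda)$ be Eq.~(\ref{eq:main}) with $\mu_b=\mu_S=b_0E_0\lambda$ and
without the one-loop constants. The second derivatives of $\mathcal E$ with respect to
$\ln|a|$ and $\ln\bar A$ are of order $\alpha_s$. Expanding to first order gives
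\begin{equation}
 \Sigma=\Sigma_0(\lambda)\,(\lambda|a|)^{-r_B}(\lambda\bar A)^{-r_J}\,[1+O(\alpha_s)],
 \label{eq:local}
\end{equation}
where
\begin{equation}
 r_B=2\Gc(\lambda Q)\ln\frac1\lambda,\qquad
 r_J=2\int_{\lambda Q}^{\sqrt\lambda Q}\frac{d\mu}{\mu}\,\Gc(\mu).
\end{equation}
In particular, the ratio (\ref{eq:ratio}) is $4^{-r_J}$ at NLL accuracy.

\paragraph{The joint distribution.}
Write
\begin{equation}
 \bar A^{-r_J}=\frac{4^{r_J}}{\Gamma(2r_J)}\int_0^\infty d\xi\,\xi^{2r_J-1}
 e^{-\xi\sqrt s}\,e^{-\xi\sqrt t},
\end{equation}
and recall that $e^{-\xi\sqrt s}$ is the Laplace transform of
$\xi e^{-\xi^2/4u}/(2\sqrt\pi\,u^{3/2})$. The $\xi$ integral is then Gaussian. For
$0<r_B<1$, the factor $|a|^{-r_B}$ is the Fourier transform of
$|v|^{r_B-1}/[2\Gamma(r_B)\cos(\pi r_B/2)]$. So for $u\sim|v|\sim\lambda$, at NLL
accuracy,
\begin{equation}
 \frac1{\sigma_0}\frac{d\sigma}{du\,dv}=
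 \frac{\Sigma_0\,\lambda^{-r_B-r_J}\,\Gamma(2r_J+1)}
 {2\Gamma(r_B)\cos\frac{\pi r_B}{2}\,\Gamma(r_J)\,\Gamma(r_J+\frac12)^2}
 \int_0^\infty dv'\,\frac{(uv')^{r_J-1/2}}{(u+v')^{r_J+1}}\,|v-v'|^{r_B-1}.
\end{equation}
This shape does not depend on $R$. For $r_B\ge1$ the region $|a|\ll|s|$ matters, and
one must use Sec.~\ref{sec:edge}.

\paragraph{The position of the peak.}
The rapidity distribution $\mathcal P=\sigma_0^{-1}d\sigma/d\he$ needs only $s=t$. Its
slope is
\begin{equation}
 \mathcal P'(\he)=\frac1\pi\,{\rm Re}\int_0^\infty da\;ia\,e^{ia\he}\,\Sigma(ia,ia).
\end{equation}
We take $Q\to\infty$ at fixed $\xbj$ and $y$. With one-loop running and
$\lambda=(\Lambda/Q)^\nu$,
\begin{equation}
 r_B=\frac{4C_F}{\beta_0}\,\frac{\nu}{1-\nu},\qquad
 r_J=\frac{4C_F}{\beta_0}\ln\frac{1-\nu/2}{1-\nu}.
\end{equation}
Both increase with $\nu$, and the integral of $r_B$ diverges at $\nu=1$. We can thus
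cut the integral at $a_{\max}=(Q/\Lambda)^{\nu'}$, with $\nu'<1$ chosen so that
$a_{\max}^2\Sigma_0(1/a_{\max})$ vanishes as a power of $Q$. As in \cite{PP}, we assume
that the transform keeps falling beyond this point, so that the non-perturbative tail
is negligible.

Below the cut, Eq.~(\ref{eq:main}) is analytic in $a$, and we rotate the contour to
$a=\pm i\tau$ according to the sign of $\he$. For $\he>0$, the variables $a$ and
$\bar A=ia$ in Eq.~(\ref{eq:local}) acquire phases $\pi/2$ and $\pi$. For $\he<0$ the
phases are $-\pi/2$ and $0$. If $r=r_B+r_J<2$ at $\lambda=|\he|$, the integral is
dominated by $\tau\sim1/|\he|$, and
\begin{equation}
 \mathcal P'(\he)=\frac{\Gamma(2-r)\,\Sigma_0(|\he|)}{\pi\he^2}\times
 \begin{cases}
  \sin\frac\pi2r_B+O(\alpha_s),&\he<0,\\[2pt]
  -\sin\frac\pi2(r_B+2r_J)+O(\alpha_s),&\he>0 .
 \end{cases}
\end{equation}
At smaller $|\he|$, the integral is dominated by the saddle point at $r=2$. There both
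sine factors equal $\sin(\pi r_J/2)$, which is positive.

The distribution therefore rises through $\he=0$, and reaches its maximum at the
positive value of $\he$ where
\begin{equation}
 r_B+2r_J=2 .
\end{equation}
This point has $r<2$, as required. It follows that
\begin{equation}
 \ln\he_{\rm peak}=-\nu\ln\frac Q\Lambda+O\Bigl(\ln\ln\frac Q\Lambda\Bigr),\qquad
 \frac{\nu}{1-\nu}+2\ln\frac{1-\nu/2}{1-\nu}=\frac{\beta_0}{2C_F}.
 \label{eq:peak}
\end{equation}
For $n_f=3,4,5$ the solutions are $\nu\simeq0.666,\ 0.646,\ 0.625$.

Collins and Zu attributed the displacement of the peak to the mass of the jet.
Eq.~(\ref{eq:peak}) makes this quantitative at large $Q$. Since $\nu<1$, the
displacement is perturbative, and it eventually exceeds a hadronization shift of order
$\Lambda/Q$.

%==========================================================
\section{Applications and Future Work}
\label{sec:concl}

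We have obtained the joint distribution of $x_t$ and $\he$ near the PM point at NNLL
accuracy, for all partonic channels. The formula gives an analytic benchmark for DIS
event generators, one logarithmic order beyond the showers of \cite{PanScales}. The
bound (\ref{eq:edge}) and the ratio (\ref{eq:ratio}) can be tested without any
knowledge of the parton densities.

Eq.~(\ref{eq:I}) also has wider use. Consider any observable that sums particle
energies with a smooth angular weight having a quadratic zero at a jet. After a
rotation, its collinear limit has the form (\ref{eq:Vcoll}). Its two-loop anomalous
dimension on that jet is then given by Eq.~(\ref{eq:gamma}), with the overall $C_F$
replaced by $C_A$ for a gluon jet.

We have not evaluated the resummed formula numerically. At the values
$20<Q^2<50\ {\rm GeV}^2$ used in \cite{CZ}, the soft scale is near $1$~GeV in the peak
region. A comparison with data there will need a non-perturbative model for $F_q$ and
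$S$, and the asymptotic law (\ref{eq:peak}) should not be expected to be accurate.
Larger $Q^2$ is better suited to a first test. On the theoretical side, the $\he$
distribution involves only the standard hard, jet and TMD functions besides $S$. The
two-loop constant of $S$ is the one ingredient still needed to take it to N$^3$LL
accuracy.

%==========================================================
\end{document}
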